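\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{esint}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mmq}{\mathcal{M}_{\mathcal{Q}}}

\begin{document}

\title[An Engulfing Property of Skewed Cylinders]{An Engulfing Property of
Skewed Cylinders and a Short Proof of the Maximal Theorem for Incompressible
Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Yang's theorem that the maximal function over
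admissible skewed cylinders of an incompressible flow is of weak type $(1,1)$
and of strong type $(q,q)$ for $q>1$. We show that an admissible cylinder which
meets a larger cylinder is contained in a fixed space-time dilation of the
latter. The classical Vitali argument then applies without change and gives the
weak type constant $3\cdot 4^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns averages over regions that travel with a fluid. An Eulerian
observer averages over a fixed ball during a short time, while a Lagrangian
observer lets the ball drift with the local mean velocity. The drifting ball
sweeps out a bent tube in space-time, called a skewed cylinder. Yang
(\cite{Yang2022}) proved that the Hardy--Littlewood maximal theorem holds for
those tubes along which the velocity gradient is suitably small. Our purpose is
to show that it holds for the same elementary reason as it does for balls.

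We begin with the setting of \cite{Yang2022}. The classical maximal function of
$f\in L^1_\loc(\Rd)$, $d\ge1$, is
\[
    (\mm f)(x):=\sup_{r>0}\fint_{B_r(x)}|f(y)|\dd y.
\]
On functions of $(t,x)$ it acts in the variable $x$ only. We write $|E|$ for the
Lebesgue measure of a set $E$ in space or in space-time.

Let $-\infty\le S<T\le\infty$ and $\Omega:=(S,T)\times\Rd$. Throughout,
$u:\Omega\to\Rd$ is a locally integrable vector field which belongs to
$L^1_\loc(S,T;\dot W^{1,p}(\Rd))$ for some $1\le p\le\infty$. We fix a
nonnegative $\vp\in C_c^\infty(B_1)$ of integral one, and put
$\vp_\e:=\e^{-d}\vp(\cdot/\e)$ and $u_\e(t,\cdot):=u(t,\cdot)*\vp_\e$.

\begin{definition}[Mollified Flow, Skewed Cylinders]
\label{def:flow}
For $\e>0$ and $(t,x)\in\Omega$, the \textbf{mollified flow}
$s\mapsto X_\e(t,x;s)$ is the solution on $(S,T)$ of
\[
    \dot X(s)=u_\e(s,X(s)),\qquad X(t)=x.
\]
If $(t,x)$ lies in $\Omega_\e:=(S+\e^2,T-\e^2)\times\Rd$, we call
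\[
    Q_\e(t,x):=\left\{(s,y):|s-t|<\e^2,\ |y-X_\e(t,x;s)|<\e\right\}
\]
the \textbf{skewed cylinder} of center $(t,x)$, radius $\e$ and axis
$X_\e(t,x;\cdot)$.
\end{definition}

The Lipschitz constant of $u_\e(t,\cdot)$ is at most
$\|\vp_\e\|_{L^{p'}}\|\grad u(t)\|_{L^p}$, which is locally integrable in time.
By the Cauchy--Lipschitz theorem, $X_\e$ therefore exists on all of $(S,T)$, is
unique, is locally absolutely continuous in $s$, and is jointly continuous in
$(t,x,s)$. In particular, skewed cylinders are open. If $u$ is divergence-free,
then so is $u_\e$, and by Liouville's theorem the homeomorphism
$x\mapsto X_\e(t,x;s)$ preserves Lebesgue measure. We need no other facts about
flows.

\begin{definition}[Admissibility, Maximal Function]
\label{def:admissible}
Let $\eta>0$. A skewed cylinder $Q$ of radius $\e$ is
\textbf{$\eta$-admissible} if
\begin{equation}
\label{eqn:admissible}
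    \e^2\fint_Q\mm(\grad u)\dd y\dd s<\eta.
\end{equation}
For $f\in L^1_\loc(\Omega)$ and $(t,x)\in\Omega$, we set
\[
    \mmq f(t,x):=\sup_{\e>0}\left\{\fint_{Q_\e(t,x)}|f|\dd y\dd s:
    Q_\e(t,x)\text{ is $\eta$-admissible}\right\},
\]
with the value $0$ if no such cylinder exists.
\end{definition}

We prove the following statement, which is \cite[Theorem 3]{Yang2022} with
explicit constants.\footnote{Results of \cite{Yang2022} are numbered as in the
arXiv version.} Let
\[
    C_0:=4\,|B_5|\,\|\vp\|_{L^\infty},\qquad \eta_0:=\frac1{2C_0},\qquad
    C_1:=3\cdot4^d.
\]

\begin{theorem}[Yang]
\label{thm:main}
Let $0<\eta\le\eta_0$. Suppose that $u$ is divergence-free and that
$\mm(\grad u)\in L^p(\Omega)$ for some $1\le p\le\infty$. Then almost every
point of $\Omega$ is the center of an $\eta$-admissible cylinder, $\mmq f$ is
measurable for every $f\in L^1_\loc(\Omega)$, and the following bounds hold.
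\begin{enumerate}[\upshape (1)]
    \item If $f\in L^\infty(\Omega)$, then
    $\|\mmq f\|_{L^\infty(\Omega)}\le\|f\|_{L^\infty(\Omega)}$.
    \item If $f\in L^1(\Omega)$ and $\lambda>0$, then
    \[
        \left|\{\mmq f>\lambda\}\right|\le\frac{C_1}\lambda\|f\|_{L^1(\Omega)}.
    \]
    \item If $f\in L^q(\Omega)$ with $1<q<\infty$, then
    \[
        \|\mmq f\|_{L^q(\Omega)}\le
        2\left(\frac{qC_1}{q-1}\right)^{1/q}\|f\|_{L^q(\Omega)}.
    \]
\end{enumerate}
\end{theorem}

The theorem comes from the study of the Navier--Stokes equations. Vasseur
(\cite{Vasseur2010}) and Choi and Vasseur (\cite{Choi2014}) estimated higher
derivatives by rescaling the solution along mollified trajectories, and $\mmq$
converts local estimates of this kind into global ones. Vasseur and Yang
(\cite{Vasseur2021}) used it to show that $\grad^2u\in L^{4/3,q}_\loc$ for
suitable weak solutions and all $q>\frac43$. Admissible cylinders appear again
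in the trace estimates of \cite{Yang2023}.

Let us describe where the two proofs differ. Vitali's argument rests on the
\emph{engulfing property}: a ball that meets a larger ball lies in a fixed
dilation of it. Condition \eqref{eqn:admissible} says nothing about $u$ outside
the time interval of a cylinder, and for this reason engulfing is regarded as
unavailable in \cite{Yang2022} (see the discussion after Proposition 10 there).
Instead, two Gr\"onwall arguments and two auxiliary trajectories show that
intersecting cylinders stay close while both exist (Lemmas 8 and 9,
Proposition 10). The parts that stick out in time are then sorted by dyadic
radius and measured by a further selection procedure within each class
(Lemma 11).

Our observation is that engulfing does hold, because \emph{only the smaller
cylinder needs to be admissible}. On a small ball, $\mm(\grad u)$ already
controls the averages of $|\grad u|$ at all larger scales nearby. It therefore
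controls the relative velocity of the two axes for as long as the smaller
cylinder exists, even after the larger one has ended. One pointwise estimate
(Lemma \ref{lem:velocity}) and one integration in time (Proposition
\ref{prop:engulfing}) replace all the steps just listed.

Several ingredients are borrowed. The bounds on $\grad u_\e$ and
$\partial_\e u_\e$ by nearby values of $\mm(\grad u)$ are in
\cite[Lemmas 6 and 9]{Yang2022}. There the change of scale is charged to the
smaller cylinder and the change of position to the larger one, whereas we charge
both to the smaller. Our existence proof for admissible cylinders condenses the
part of \cite[Proposition 14, Lemma 15]{Yang2022} that the theorem requires.
Controlling the separation of trajectories by $\mm(\grad u)$ is the method of
Crippa and De Lellis (\cite{Crippa2008}). Related one-sided estimates occur in
the work of Caravenna and Crippa (\cite{Caravenna2018}) and of Bru\`e, Colombo
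and De Lellis (\cite{Brue2020}) on uniqueness of trajectories, and Isett and Oh
(\cite[Section 5]{Isett2016}) compare cylinders adapted to two different
velocity fields. The passage from engulfing to the maximal inequalities is
classical (\cite[Chapter I]{Stein1993}), and we include it in full.

Section \ref{sec:covering} contains the engulfing property and the covering
lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:maximal}. In Section
\ref{sec:backward} we record the variant for the backward cylinders used for the
Navier--Stokes equations.

\section{Covering Lemma}
\label{sec:covering}

We first compare two mollifications of a vector field at a fixed time, and then
integrate this comparison along a cylinder.

\subsection{Preliminaries}

The point of the next estimate is that its right-hand side involves only the
smaller ball.

\begin{lemma}[One-Sided Velocity Estimate]
\label{lem:velocity}
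Let $v\in W^{1,1}_\loc(\Rd;\Rd)$ and $v_r:=v*\vp_r$. If $0<\delta\le\e$ and
$|x-y|\le3\e$, then
\[
    |v_\e(x)-v_\delta(y)|\le C_0\,\e\fint_{B_\delta(y)}\mm(\grad v)(z)\dd z.
\]
\end{lemma}

\begin{proof}
We move the center and the radius together. For $0\le\theta\le1$, let
\[
    x_\theta:=(1-\theta)y+\theta x,\qquad r_\theta:=(1-\theta)\delta+\theta\e.
\]
Fix $z\in B_\delta(y)$. Since $r_\theta\ge\theta\e$ and $r_\theta\ge\delta$, we
have $|x_\theta-z|<3\theta\e+\delta\le4r_\theta$, so
$B_{r_\theta}(x_\theta)\subset B_{5r_\theta}(z)$. Differentiating
$v_{r_\theta}(x_\theta)=\int_{B_1}v(x_\theta-r_\theta w)\vp(w)\dd w$ gives
\[
    \frac{\mathrm d}{\mathrm d\theta}v_{r_\theta}(x_\theta)
    =\int_{B_1}\grad v(x_\theta-r_\theta w)
    \big[x-y-(\e-\delta)w\big]\vp(w)\dd w.
\]
(This is the chain rule if $v$ is smooth, and follows in general by
approximation in $W^{1,1}_\loc$.) The vector in brackets has length at most
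$4\e$. Hence
\[
    \left|\frac{\mathrm d}{\mathrm d\theta}v_{r_\theta}(x_\theta)\right|
    \le\frac{4\e\|\vp\|_{L^\infty}}{r_\theta^d}
    \int_{B_{5r_\theta}(z)}|\grad v|
    \le C_0\,\e\,\mm(\grad v)(z).
\]
Integrate over $\theta\in[0,1]$ and average over $z\in B_\delta(y)$.
\end{proof}

\subsection{Covering Lemma for Admissible Cylinders}

The axis of a cylinder $Q=Q_\e(t,x)$ is defined on the whole of $(S,T)$. We may
thus dilate $Q$ about its axis in both time and space, and set
\[
    \widehat Q:=\left\{(s,y)\in\Omega:|s-t|<3\e^2,\
    |y-X_\e(t,x;s)|<4\e\right\}.
\]
The time slices of $Q$ and $\widehat Q$ are balls of radii $\e$ and $4\e$, so
Fubini's theorem gives
\begin{equation}
\label{eqn:doubling}
    |\widehat Q|\le3\cdot4^d\,|Q|=C_1|Q|.
\end{equation}

\begin{proposition}[Engulfing Property]
\label{prop:engulfing}
Let $Q$ and $Q'$ be intersecting skewed cylinders of radii $\e$ and $\delta$
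respectively, with $\delta\le\e$. If $Q'$ is $\eta_0$-admissible, then
$Q'\subset\widehat Q$.
\end{proposition}

\begin{proof}
Let $X$ and $Y$ be the axes of $Q$ and $Q'$, and let $I$ be the time interval of
$Q'$, which has length $2\delta^2$. Choose $(s_0,y_0)\in Q\cap Q'$. Then
$s_0\in I$ and $|X(s_0)-Y(s_0)|<\e+\delta\le2\e$.

We claim that $|X-Y|<3\e$ on all of $I$. If not, there is by continuity an
$s_1\in I$ such that $|X(s_1)-Y(s_1)|=3\e$ and $|X-Y|\le3\e$ on the interval $J$
between $s_0$ and $s_1$. Lemma \ref{lem:velocity} applies to $v=u(s,\cdot)$ for
almost every $s\in J$, and we obtain the contradiction
\begin{align*}
    \e&<\int_J\left|u_\e(s,X(s))-u_\delta(s,Y(s))\right|\dd s
    \le C_0\,\e\int_I\fint_{B_\delta(Y(s))}\mm(\grad u)\dd z\dd s\\
    &=2C_0\,\e\,\delta^2\fint_{Q'}\mm(\grad u)\dd z\dd s
    <2C_0\eta_0\,\e=\e.
\end{align*}

Now let $(s,y)\in Q'$. The claim gives $|y-X(s)|<\delta+3\e\le4\e$. If $(t,x)$
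is the center of $Q$, then also
$|s-t|\le|s-s_0|+|s_0-t|<2\delta^2+\e^2\le3\e^2$. Thus $(s,y)\in\widehat Q$.
\end{proof}

The covering lemma now has the same proof as for balls.

\begin{corollary}[Covering Lemma]
\label{cor:covering}
If a compact set $K$ is covered by a family of $\eta_0$-admissible cylinders,
then the family has pairwise disjoint members $Q^1,\dots,Q^n$ such that
\[
    |K|\le C_1\sum_{j=1}^n|Q^j|.
\]
\end{corollary}

\begin{proof}
Pass to a finite subcover. Choose $Q^1,Q^2,\dots$ from it for as long as
possible, each time taking a cylinder of largest radius among those disjoint
from the ones already chosen. Every cylinder of the subcover meets some $Q^j$,
and the first such $Q^j$ has at least its radius. Proposition
\ref{prop:engulfing} gives $K\subset\bigcup_j\widehat{Q^j}$, and
\eqref{eqn:doubling} completes the proof.
\end{proof}

\section{Construction of the Maximal Function}
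\label{sec:maximal}

In this section we work under the hypotheses of Theorem \ref{thm:main}. We write
$g:=\mm(\grad u)\in L^p(\Omega)$, and for $f\in L^1_\loc(\Omega)$ we put
\[
    A_\e f(t,x):=\fint_{Q_\e(t,x)}|f|\dd y\dd s\quad\text{on }\Omega_\e,
    \qquad A_\e f:=0\quad\text{on }\Omega\setminus\Omega_\e.
\]
For $(t,x)\in\Omega_\e$, condition \eqref{eqn:admissible} on $Q_\e(t,x)$ reads
$\e^2A_\e g(t,x)<\eta$.

\subsection{Existence of Admissible Cylinders}

This is the only step that uses incompressibility.

\begin{proposition}
\label{prop:existence}
For almost every $(t,x)\in\Omega$, the cylinder $Q_{2^{-k}}(t,x)$ is
$\eta$-admissible for all large integers $k$.
\end{proposition}

\begin{proof}
On $\Omega_\e$ we have
\[
    A_\e g(t,x)=\fint_{(-\e^2,\e^2)\times B_\e}
    g\big(t+\tau,X_\e(t,x;t+\tau)+h\big)\dd h\dd\tau.
\]
For fixed $(\tau,h)$, the map $(t,x)\mapsto(t+\tau,X_\e(t,x;t+\tau)+h)$ is a
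measure-preserving injection of $\Omega_\e$ into $\Omega$, by Liouville's
theorem. Minkowski's inequality gives
$\|A_\e g\|_{L^p(\Omega)}\le\|g\|_{L^p(\Omega)}$. The series
$\sum_{k\ge1}4^{-k}A_{2^{-k}}g$ therefore belongs to $L^p(\Omega)$, so its terms
tend to zero almost everywhere. Since each point of $\Omega$ lies in
$\Omega_{2^{-k}}$ for large $k$, the assertion follows.
\end{proof}

\subsection{Maximal Function}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Admissible cylinders exist at almost every point by Proposition
\ref{prop:existence}. To check measurability, let $(t_n,x_n)\to(t,x)$ in
$\Omega_\e$. By continuity of the flow, the cylinders $Q_\e(t_n,x_n)$ stay in a
compact subset of $\Omega$, and their indicator functions converge to that of
$Q_\e(t,x)$ outside the null set $\partial Q_\e(t,x)$. By dominated convergence,
$A_\e f$ and $A_\e g$ are continuous on $\Omega_\e$. Hence, for $\lambda\ge0$,
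the set
\[
    \{\mmq f>\lambda\}=\bigcup_{\e>0}
    \left\{(t,x)\in\Omega_\e:A_\e f>\lambda,\ \e^2A_\e g<\eta\right\}
\]
is open. We turn to the three bounds.

\begin{enumerate}[(1)]
\item No average of $|f|$ exceeds $\|f\|_{L^\infty(\Omega)}$.

\item Let $U_\lambda$ be the union of all $\eta$-admissible cylinders $Q$ with
$\fint_Q|f|>\lambda$. This open set contains $\{\mmq f>\lambda\}$, since a
cylinder contains its center. For each compact $K\subset U_\lambda$, Corollary
\ref{cor:covering} provides disjoint cylinders $Q^j$ of this kind with
\[
    |K|\le C_1\sum_j|Q^j|\le\frac{C_1}\lambda\sum_j\int_{Q^j}|f|
    \le\frac{C_1}\lambda\|f\|_{L^1(\Omega)}.
\]
Taking the supremum over $K$ gives the same bound for $|U_\lambda|$.

\item This is Marcinkiewicz interpolation. The function
$f^\lambda:=f\mathbf 1_{\{|f|>\lambda/2\}}$ is integrable, and
$\mmq f\le\mmq f^\lambda+\frac\lambda2$. Applying (2) to $f^\lambda$ at height
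$\frac\lambda2$, we find
\begin{align*}
    \|\mmq f\|_{L^q(\Omega)}^q
    &=q\int_0^\infty\lambda^{q-1}\left|\{\mmq f>\lambda\}\right|\dd\lambda\\
    &\le2qC_1\int_\Omega|f|\int_0^{2|f|}\lambda^{q-2}\dd\lambda\dd x\dd t
    =\frac{2^qqC_1}{q-1}\|f\|_{L^q(\Omega)}^q.
\end{align*}
\end{enumerate}
This proves the theorem.
\end{proof}

\section{Application to Backward Cylinders}
\label{sec:backward}

Local regularity theorems for the Navier--Stokes equations involve only the past
of a point. Accordingly, \cite[Section 4]{Yang2022} uses the cylinders
\[
    Q^-_\e(t,x):=\left\{(s,y):t-\e^2<s<t,\ |y-X_\e(t,x;s)|<\e\right\},
    \qquad S+\e^2<t<T.
\]
Our argument covers them as well.

\begin{corollary}
Theorem \ref{thm:main} holds, with the same constants, when $Q_\e$ is replaced
by $Q_\e^-$ in Definition \ref{def:admissible}.
\end{corollary}

\begin{proof}
Use the time interval $(t-2\e^2,t+\e^2)$ in the definition of $\widehat Q$, so
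that \eqref{eqn:doubling} still holds. In the proof of Proposition
\ref{prop:engulfing} the interval $I$ now has length $\delta^2$. This halves the
bound on the integral over $J$, and it gives
$I\subset(s_0-\delta^2,s_0+\delta^2)\subset(t-2\e^2,t+\e^2)$. Thus Proposition
\ref{prop:engulfing} and Corollary \ref{cor:covering} remain true.

In Section \ref{sec:maximal}, take $\Omega_\e=(S+\e^2,T)\times\Rd$ and
$\tau\in(-\e^2,0)$. Only the inclusion $\{\mmq f>\lambda\}\subset U_\lambda$
needs a new reason, because $(t,x)\notin Q^-_\e(t,x)$. If $A_\e f>\lambda$ and
$\e^2A_\e g<\eta$ at $(t,x)$, then by continuity both inequalities persist at
$(t',X_\e(t,x;t'))$ for $t'>t$ close to $t$. The cylinder
$Q^-_\e(t',X_\e(t,x;t'))$ contains $(t,x)$, and so $(t,x)\in U_\lambda$.
\end{proof}

\end{document}
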